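\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\est}{\operatorname{est}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Distributed Graph Sketching Below $\sqrt n$ Bits without Shared
Randomness: Connectivity, Cuts, and $k$-Edge Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed graph sketching, each node of an $n$-node graph sends one message
about its neighborhood to a referee. Polylogarithmic messages suffice for
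connectivity if the nodes share random bits. Without shared randomness, the best
known bound has been the $O(\sqrt n\log n)$ bits of Holm, King, Thorup, Zamir,
and Zwick (FOCS 2019).

We show that $\tilde O(n^{1/3})$ bits suffice with private coins. With messages
of this length, the referee can find the connected components and can even
approximate the sizes of \emph{all} cuts within a factor $1\pm\epsilon$, for any
fixed $\epsilon>0$. For the components, any error probability $\delta$ is
attainable with $\tilde O((n\log\frac1\delta)^{1/3})$ bits. The main ingredient
is a \emph{deterministic} sketch of $\tilde O(\sqrt m)$ bits per node that
approximates every cut with at most $m$ edges, in an arbitrarily dense graph.

We also settle randomized $k$-edge connectivity up to logarithmic factors. For
every $k\le n/4$, it requires $\Omega(k)$ bits even with shared randomness and
constant error. This bound was previously known only for deterministic
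algorithms or exponentially small error, and for restricted $k$. With private
coins we achieve $\tilde O(k+n^{1/3})$ bits, which matches the lower bound up to
logarithmic factors once $k\ge n^{1/3}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The distributed graph sketching model~\cite{BMN11} has one player for each node
of a graph. A node sees the IDs of its neighbors and sends a single message to a
referee, who must answer a question about the graph from the messages alone.
Messages of $n$ bits reveal the whole graph, and the aim is to get by with far
fewer.

For connectivity, the model is well understood when all participants share a
random string. Ahn, Guha, and McGregor~\cite{AGM12} gave sketches of
$O(\log^3n)$ bits, and Nelson and Yu~\cite{NY19} and Yu~\cite{Yu21} proved
matching lower bounds for spanning forests and for connectivity. These sketches
depend on shared randomness in an essential way: both endpoints of an edge must
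make the same random decision about it, so that their contributions cancel at
the referee.

Much less is known when the nodes cannot coordinate. Montealegre and
Todinca~\cite{MT16} asked whether sublinear messages are possible
deterministically, or with private coins. For deterministic algorithms, Robinson
and Tan~\cite{RT26b} recently proved a lower bound of $\Omega(n^{1/3})$, which
extends to exponentially small error, and Holm and Lolck~\cite{HL26} gave an
upper bound of $n/3+3\log n$. For private coins, Holm, King, Thorup, Zamir, and
Zwick~\cite{HKT19} achieved $O(\sqrt n\log n)$ bits, and to our knowledge this
has not been improved since. It is a natural candidate for the right answer,
because even testing two $n$-bit strings for equality takes $\Theta(\sqrt n)$
bits with simultaneous messages and private coins~\cite{NS96,BK97}. We show that
connectivity is polynomially easier than this, and that the same is true of
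approximating every cut of the graph.

\subsection{Preliminaries: Sketching Model and Graph Problems}

The input is a simple undirected graph $G$ on the node set $[n]$. Node $v$ knows
$n$, its own ID, and its neighborhood $N(v)$, whose size we denote by $d(v)$.
The \emph{message length} of an algorithm is the maximum over all nodes, inputs,
and coin tosses. In a \emph{private-coin} algorithm, each node has its own random
bits, which nobody else sees. In a \emph{public-coin} algorithm, everyone sees
the same random bits. As usual, local computation is unrestricted.

For $A\subseteq[n]$, the \emph{cut} $\partial A$ is the set of edges with exactly
one endpoint in $A$. The graph is \emph{$k$-edge connected} if
$|\partial A|\ge k$ whenever $\emptyset\ne A\ne[n]$. We write $\log$ for the
binary logarithm, use $\tilde O$, $\tilde\Omega$ and $\tilde\Theta$ to hide
factors polylogarithmic in $n$, and assume that $n$ is sufficiently large.

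\subsection{Our Contributions}

Our first result covers every error probability.

\begin{theorem}\label{thm:conn}
For every $\delta\in(0,\frac12)$, there is a private-coin sketching algorithm
that computes the connected components with error at most $\delta$ and has
message length
\[
 O\Bigl(\bigl(n\log\tfrac n\delta\bigr)^{1/3}\log^2n\Bigr).
\]
It never declares a disconnected graph to be connected.
\end{theorem}

\begin{corollary}
With private coins, connectivity can be decided using $O(n^{1/3}\log^{7/3}n)$
bits for error $1/\mathrm{poly}(n)$, using $\tilde O(n^{2/3})$ bits for error
$2^{-n}$, and using $o(n)$ bits whenever $\log\frac1\delta=o(n^2/\log^6n)$.
\end{corollary}

The components tell us which cuts are empty. For essentially the same price, the
referee can estimate all of them.

\begin{theorem}\label{thm:cuts}
For every $\epsilon\in(0,1)$, there is a private-coin sketching algorithm with
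message length $O(\epsilon^{-10/3}n^{1/3}\log^{8/3}n)$ whose referee outputs a
function $c:2^{[n]}\to\mathbb R$ such that, with probability $1-O(1/n)$,
\[
 (1-\epsilon)|\partial A|\le c(A)\le(1+\epsilon)|\partial A|
 \qquad\text{for all }A\subseteq[n].
\]
\end{theorem}

In particular, the referee can find near-optimal minimum cuts, minimum $s$--$t$
cuts, and sparsest cuts. Both theorems rest on a statement that involves no
randomness.

\begin{theorem}\label{thm:det}
For all $m\ge1$ and $\epsilon\in(0,1)$, there is a deterministic sketch with
message length $O(\epsilon^{-7/2}\sqrt m\log^2n)$ from which the referee can
compute a function $\Phi:2^{[n]}\to\mathbb R_{\ge0}$ with the following property.
For every graph and every $A$, we have $\Phi(A)\le|\partial A|$, and if
$|\partial A|\le m$, then also $\Phi(A)\ge(1-\epsilon)|\partial A|$.
\end{theorem}

Our last result concerns $k$-edge connectivity, for which $\tilde O(k)$ bits
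suffice with public coins~\cite{AGM12,SY25}. Robinson and Tan proved that
$\Omega(k)$ bits are needed by deterministic algorithms if
$k=O(\sqrt n)$~\cite{RT26a}, and by algorithms with exponentially small error if
$k=O(n^{1/7})$~\cite{RT26b}. Sawettamalya and Yu~\cite{SY25} list randomized
lower bounds among the open problems.

\begin{theorem}\label{thm:kedge}
Let $1\le k\le n/4$.
\begin{enumerate}
\item[(A)] There is a private-coin sketching algorithm that decides $k$-edge
connectivity with error $O(1/n)$ and has message length
$O(k\log^2n+n^{1/3}\log^{8/3}n)$.
\item[(B)] Every public-coin sketching algorithm that decides $k$-edge
connectivity with error at most $\frac13$ has message length $\Omega(k)$.
\end{enumerate}
\end{theorem}

Thus the complexity is $\tilde\Theta(k)$ with public coins for all $k\le n/4$,
and also with private coins for $n^{1/3}\le k\le n/4$.

Several questions remain. We do not close the gap for deterministic
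connectivity. Our algorithms do not output a spanning forest, as the algorithm
of~\cite{HKT19} does, and our referee takes exponential time. We show that the
exponent $\frac13$ is optimal only for algorithms of the form used here
(Section~\ref{sec:limits}), and not for all private-coin algorithms.

\subsection{Technical Challenges and Our Approach}

We keep the two-part design of~\cite{HKT19}. There, each node reports $s$ random
neighbors, after which only about $m=n/s$ edges run between the components of
the reported subgraph. Each node also sends a deterministic sketch, based on an
error-correcting code, from which the referee can recover any cut of at most $m$
edges. This costs $\tilde O(s+m)$ bits, and the best choice is $s=\sqrt n$.

The bound $n/s$ on the number of leftover edges is tight~\cite{HKT19}, so we
improve the deterministic part. We measure a cut without recovering its edges.
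This lowers the cost to $\tilde O(s+\sqrt m)$, and the best choice becomes
$s=n^{1/3}$.

Fix a family of about $b=\sqrt m$ sets of nodes, called \emph{buckets}, and let
each node report how many neighbors it has in each bucket. Given a set $A$,
direct the edges of $\partial A$ away from $A$. For each \emph{pair} of buckets,
the referee can compute the net number of cut edges that go from the first to
the second. Thus $b$ numbers per node yield $b^2$ measurements of each cut.

The difficulty is that edges in opposite directions cancel. Our measurements
compress the rows of a signed matrix and then its columns, and on arbitrary
signed matrices they can vanish when there are only $\tilde O(b)$ nonzero
entries. The matrix of a cut has a property that prevents this: \emph{all
nonzero entries in a column have the same sign}, since the cut edges at a node
all leave it or all enter it. Compressing the rows therefore causes no
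cancellation at all. Afterwards, a typical row has about $m/b=b$ nonzero entries,
which is few enough for the column compression to preserve its $\ell_1$-norm.
The same argument applies with rows and columns exchanged. It remains to handle
edges between two overloaded buckets, and these are rare because the graph is
simple.

For the sampling part we need more than the expectation bound of~\cite{HKT19},
namely an exponential tail bound and estimates for all large cuts. We derive
both from one decomposition of the graph.

\subsection{Additional Related Work}

Becker, Montealegre, Rapaport, and Todinca~\cite{BMRT14} separated
deterministic, private-coin, and public-coin algorithms in the sketching model.
With public coins, all cuts can be approximated using polylogarithmic
messages~\cite{AGM12b}.

Several of our tools come from earlier work. Cancelling the edges inside a set
by adding up its nodes' sketches is the idea of~\cite{AGM12}. Holm and
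Lolck~\cite{HL26} use neighbor counts to establish connections without
identifying edges. Lemma~\ref{lem:rip} is the $\ell_1$ restricted isometry
property of expanders due to Berinde, Gilbert, Indyk, Karloff, and
Strauss~\cite{BGI08}. The trimming rule in Lemma~\ref{lem:decomp} follows
Kawarabayashi and Thorup~\cite{KT19}. Our lower bound combines the
reconstruction method of~\cite{BMN11}, in which a node supplies messages for
several hypothetical neighborhoods, with a two-clique gadget of the kind used by
Zelke~\cite{Zel11} for minimum cuts in streams.

\subsection{Roadmap}

Section~\ref{sec:buckets} introduces the buckets, and Section~\ref{sec:det} uses
them to prove Theorem~\ref{thm:det}. Section~\ref{sec:sample} analyzes neighbor
sampling. In Section~\ref{sec:complete} we combine the two parts to obtain
Theorems~\ref{thm:conn} and~\ref{thm:cuts}. We prove Theorem~\ref{thm:kedge} in
Section~\ref{sec:kedge} and discuss the limits of the method in
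Section~\ref{sec:limits}.

\section{Expanding Bucket Families}\label{sec:buckets}

In this section and the next, $b\ge1$ is an integer and $0<\eta\le\frac18$.

\begin{definition}\label{def:buckets}
A \emph{$(b,\eta)$-family of degree $\ell$} is a list $\cB$ of subsets of $[n]$,
called \emph{buckets}, such that every node lies in exactly $\ell$ buckets, and
every set $S$ of at most $b$ nodes meets at least $(1-\eta)\ell|S|$ buckets.
Repeated sets in the list count as different buckets.
\end{definition}

Such a family is a lossless expander. We give the standard proof of existence in
Appendix~\ref{app:exist}.

\begin{lemma}\label{lem:exist}
There is a $(b,\eta)$-family with $O(b\eta^{-2}\log n)$ buckets.
\end{lemma}

All participants use the lexicographically first such family of minimum size, so
no coordination is needed. For $y\in\mathbb R^n$, we write
$y(W)=\sum_{v\in W}y_v$.

\begin{lemma}[\cite{BGI08}]\label{lem:rip}
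If $y\in\mathbb R^n$ has at most $b$ nonzero entries, then
$\sum_{W\in\cB}|y(W)|\ge(1-2\eta)\ell\|y\|_1$.
\end{lemma}
\begin{proof}
Order the support as $v_1,v_2,\dots$ with $|y_{v_1}|\ge|y_{v_2}|\ge\cdots$. Let
$r_i$ be the number of buckets that contain both $v_i$ and an earlier node of
this order. The first $j$ nodes meet exactly $\ell j-\sum_{i\le j}r_i$ buckets.
Hence $\sum_{i\le j}r_i\le\eta\ell j$ for every $j$, and summation by parts gives
$\sum_ir_i|y_{v_i}|\le\eta\ell\|y\|_1$.

For each bucket $W$, the value $|y(W)|$ is at least the magnitude of its first
entry minus the magnitudes of its later entries. Summing over the buckets, we get
\[
 \sum_{W\in\cB}|y(W)|\ge\ell\|y\|_1-2\sum_ir_i|y_{v_i}|
 \ge(1-2\eta)\ell\|y\|_1.\qedhere
\]
\end{proof}

\section{Measuring Small Cuts Deterministically}\label{sec:det}

\begin{definition}
The \emph{$(b,\eta)$-count sketch} of a node $v$ is the list
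$(|N(v)\cap W|)_{W\in\cB}$.
\end{definition}

By Lemma~\ref{lem:exist}, the count sketch has length
\begin{equation}\label{eq:length}
 O(b\eta^{-2}\log^2n).
\end{equation}

For $A\subseteq[n]$, define an antisymmetric matrix $z_A$ by
\[
 z_A(u,v)=\begin{cases}
 \mathbf 1_A(u)-\mathbf 1_A(v)&\text{if $\{u,v\}$ is an edge of $G$},\\
 0&\text{otherwise}.
 \end{cases}
\]
Each edge of $\partial A$ gives two entries $\pm1$, and all other entries are
zero. For buckets $U$ and $W$, let
\begin{equation}\label{eq:M}
 M_A(U,W)=\sum_{u\in U}\sum_{v\in W}z_A(u,v)
 =\sum_{u\in U\cap A}|N(u)\cap W|-\sum_{v\in W\cap A}|N(v)\cap U|.
\end{equation}
The last expression shows that the count sketches determine $M_A$ for every $A$.
The referee's estimate of $|\partial A|$ is
\[
 \Phi(A)=\frac1{2\ell^2}\sum_{U,W\in\cB}|M_A(U,W)|.
\]

For the analysis, fix $A$. For a bucket $U$, define its \emph{load} and its
\emph{row sum} $y^U\in\mathbb Z^n$ by
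\[
 \load(U)=\sum_{u\in U}\sum_{v\in[n]}|z_A(u,v)|,
 \qquad y^U_v=\sum_{u\in U}z_A(u,v).
\]
Then $M_A(U,W)=y^U(W)$, and
\begin{equation}\label{eq:totalload}
 \sum_{U\in\cB}\load(U)=2\ell|\partial A|.
\end{equation}

\begin{lemma}\label{lem:nocancel}
Every bucket $U$ satisfies $\|y^U\|_1=\load(U)$. In particular, $y^U$ has at most
$\load(U)$ nonzero entries.
\end{lemma}
\begin{proof}
If $v\in A$, then $z_A(u,v)\le0$ for all $u$. If $v\notin A$, then
$z_A(u,v)\ge0$ for all $u$. In both cases $|y^U_v|=\sum_{u\in U}|z_A(u,v)|$. The
second claim follows because $y^U$ is integral.
\end{proof}

\begin{lemma}\label{lem:main}
Every $A$ satisfies $\Phi(A)\le|\partial A|$. If $|\partial A|\le\eta^3b^2$, then
$\Phi(A)\ge(1-7\eta)|\partial A|$.
\end{lemma}
\begin{proof}
Let $x=|\partial A|$, and define
\[
 P(U,W)=\sum_{u\in U}\sum_{v\in W}|z_A(u,v)|,
 \qquad L(U,W)=P(U,W)-|M_A(U,W)|.
\]
We call $L$ the \emph{loss}. It is symmetric and satisfies $0\le L\le P$. Since
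the entries of $P$ sum to $2\ell^2x$,
\begin{equation}\label{eq:loss}
 \Phi(A)=x-\frac1{2\ell^2}\sum_{U,W}L(U,W),
\end{equation}
which proves the first claim.

Now assume that $x\le\eta^3b^2$. Call a bucket \emph{light} if its load is at
most $b$, and \emph{heavy} otherwise. If $U$ is light, then
Lemmas~\ref{lem:nocancel} and~\ref{lem:rip} give
$\sum_W|M_A(U,W)|\ge(1-2\eta)\ell\load(U)$. Since $\sum_WP(U,W)=\ell\load(U)$,
it follows that $\sum_WL(U,W)\le2\eta\ell\load(U)$. By \eqref{eq:totalload} and
the symmetry of $L$,
\begin{equation}\label{eq:light}
 \sum_{U\text{ or }W\text{ light}}L(U,W)\le8\eta\ell^2x.
\end{equation}

We turn to pairs of heavy buckets. By \eqref{eq:totalload}, at most $2\ell x/b$
buckets are heavy. Call a node \emph{exceptional} if it lies in more than
$2\eta\ell$ heavy buckets. Let $S$ be any set of at most $b$ exceptional nodes.
Counting the light and the heavy buckets that meet $S$ separately, we obtain from
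Definition~\ref{def:buckets} that
\[
 (1-\eta)\ell|S|\le(1-2\eta)\ell|S|+\frac{2\ell x}{b}.
\]
Therefore $|S|\le2x/(\eta b)\le2\eta^2b<b$. This rules out $|S|=b$, so there are
fewer than $b$ exceptional nodes, and we may take $S$ to be all of them. Because
$G$ is simple, the number of edges of $\partial A$ with both endpoints in $S$ is
at most
\[
 \frac{|S|^2}{4}\le\frac{x^2}{\eta^2b^2}\le\eta x.
\]
Each of these edges contributes at most $2\ell^2$ to the sum of $P(U,W)$ over
pairs of heavy buckets. Every other edge of $\partial A$ has an endpoint that
lies in at most $2\eta\ell$ heavy buckets, and so contributes at most
$2\cdot2\eta\ell\cdot\ell$. Hence
\begin{equation}\label{eq:heavy}
 \sum_{U,W\text{ heavy}}L(U,W)\le2\eta\ell^2x+4\eta\ell^2x=6\eta\ell^2x.
\end{equation}
Substituting \eqref{eq:light} and \eqref{eq:heavy} into \eqref{eq:loss} gives
$\Phi(A)\ge(1-7\eta)x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
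Take $\eta=\epsilon/8$ and $b=\lceil\sqrt{m/\eta^3}\,\rceil$, and apply
Lemma~\ref{lem:main} and \eqref{eq:length}.
\end{proof}

\section{Sampling with Private Coins}\label{sec:sample}

For an edge $e=\{u,v\}$, let $\mu(e)=\min\{d(u),d(v)\}$. Throughout this section,
$d$ and $\mu$ refer to the input graph $G$. If each node samples about $s$
neighbors, then $e$ is sampled at a rate of about $s/\mu(e)$. We first show that,
after a few edges are set aside, these rates are high enough for every cut. The
decomposition is used only in the analysis.

\begin{lemma}\label{lem:decomp}
For every $0<\gamma\le\frac18$, there is a set $R$ of at most $16\gamma n\log n$
edges such that $G'=G-R$ has the following property: every cut of $G'$ that
contains an edge $e$ has at least $\gamma\mu(e)$ edges.
\end{lemma}
\begin{proof}
Starting from $G$, apply the following two rules for as long as possible, always
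giving priority to the first.
\begin{itemize}
\item \textbf{Trim.} If the current degree of a node $v$ is positive and less
than $d(v)/4$, delete its remaining edges.
\item \textbf{Split.} Suppose that the current cut of a set $A$ contains an edge
$e$ and has fewer than $\gamma\mu(e)$ edges. Let $C$ be the current component
containing $e$, and let $S$ be the smaller of $C\cap A$ and $C\setminus A$.
Delete all edges between $S$ and $C\setminus S$.
\end{itemize}
Each step deletes an edge, so the process stops, and the final graph has the
required property. Suppose that splits delete $a$ edges in total and trims delete
$t$ edges.

Consider a split, and let $u$ be the endpoint of $e$ in $S$. No trim is possible,
so $u$ currently has at least $d(u)/4$ neighbors. Fewer than
$\gamma\mu(e)\le d(u)/8$ of them lie outside $S$, which gives $|S|\ge d(u)/8$.
The split therefore deletes at most $\gamma d(u)\le8\gamma|S|$ edges. Charge
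$8\gamma$ to each node of $S$. The component of a charged node shrinks by a
factor of at least two, so each node is charged at most $\log n$ times. Thus
$a\le8\gamma n\log n$.

Let $D$ be the sum of $d(v)$ over all trimmed nodes. Each node is trimmed at most
once, so $t\le D/4$. Every edge of $G$ at a trimmed node has been deleted, so
$D\le2(a+t)$. These inequalities give $t\le a$, and hence
$|R|=a+t\le16\gamma n\log n$.
\end{proof}

We use two known results about cuts.

\begin{theorem}[Karger and Stein~\cite{KS96}]\label{thm:karger}
Consider a connected graph on at most $n$ nodes with positive edge weights, in
which every nontrivial cut has weight at least $\tau$. For each integer $j\ge1$,
at most $n^{2j}$ nontrivial cuts have weight at most $j\tau$.
\end{theorem}

\begin{theorem}[Fung, Hariharan, Harvey, and Panigrahi~\cite{FHHP19}]
\label{thm:fhhp}
There is a constant $C_0$ for which the following holds. Let $H$ be an $n$-node
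graph, let $\lambda_e$ be the minimum size of a cut of $H$ containing the edge
$e$, and let $\eta\in(0,1)$. Keep each edge $e$ independently with probability
$p_e\ge\min\{1,C_0\log^2n/(\eta^2\lambda_e)\}$, and give it weight $1/p_e$. With
probability $1-O(1/n)$, the weight of every cut is within a factor $1\pm\eta$ of
its size in $H$.
\end{theorem}

The next lemma is a version of the sampling theorem of~\cite{HKT19}. It loses
logarithmic factors, but it has an exponential tail.

\begin{lemma}\label{lem:tail}
Let $s\ge224\ln n$ be an integer. Suppose that every non-isolated node samples
$s$ incident edges, uniformly and independently with replacement, and let $H$ be
the graph on $[n]$ formed by the sampled edges. With probability at least
$1-\delta$, the number of edges of $G$ between different components of $H$ is at
most
\[
 \frac ns\Bigl(448\ln n\log n+2+2\ln\frac1\delta\Bigr).
\]
\end{lemma}
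\begin{proof}
Give each edge $e$ the weight $w(e)=s/\mu(e)\ge s/n$. Let $F$ be a set of edges,
and let $d_F(v)$ be the number of its edges at $v$. Then
\begin{equation}\label{eq:miss}
 \Pr[\text{no edge of $F$ is sampled}]
 =\prod_{v:\,d(v)>0}\Bigl(1-\frac{d_F(v)}{d(v)}\Bigr)^s\le\exp(-w(F)).
\end{equation}

Set $\tau=28\ln n$, and apply Lemma~\ref{lem:decomp} with $\gamma=\tau/s$ to
obtain $R$ and $G'$. If a cut of $G'$ has $x>0$ edges, then each of them has
$\mu(e)\le x/\gamma$ and hence weight at least $\tau/x$. Thus every nonempty cut
of $G'$ has weight at least $\tau$.

Let $\cS$ consist of all nonempty proper subsets of components of $G'$. For
$S\in\cS$, let $w_S$ be the weight of its cut in $G'$. There are at most $n$
components, and each cut of a component has two sides. Grouping the sets
according to $j=\lfloor w_S/\tau\rfloor\ge1$, we obtain from
Theorem~\ref{thm:karger} that
\begin{equation}\label{eq:cutsum}
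 \sum_{S\in\cS}\exp(-w_S/4)\le\sum_{j\ge1}2n\cdot n^{2j+2}\cdot n^{-7j}\le1.
\end{equation}

Consider a partition $\cP$ of $[n]$ that refines the components of $G'$. It is
determined by $\cP\cap\cS$, and the edges of $G'$ between its parts have total
weight $w(\cP)=\frac12\sum_{S\in\cP\cap\cS}w_S$. Let $\cP^*$ be the common
refinement of the components of $G'$ and the components of $H$. No edge of $G'$
between two parts of $\cP^*$ was sampled, so \eqref{eq:miss} gives
$\Pr[\cP^*=\cP]\le\exp(-w(\cP))$. Using \eqref{eq:cutsum}, we get
\[
 \mathbb E\bigl[\exp(w(\cP^*)/2)\bigr]
 \le\sum_{\cP}\exp(-w(\cP)/2)
 \le\prod_{S\in\cS}\bigl(1+\exp(-w_S/4)\bigr)\le\exp(1).
\]
By Markov's inequality, $w(\cP^*)\le2+2\ln\frac1\delta$ with probability at least
$1-\delta$. An edge of $G$ between two components of $H$ either lies in $R$ or
contributes at least $s/n$ to $w(\cP^*)$. The lemma follows, since
$|R|\le448(n/s)\ln n\log n$.
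\end{proof}

\begin{lemma}\label{lem:additive}
Let $0<\eta\le\frac18$ and $8C_0\eta^{-2}\log^2n\le s\le n$. There is a
private-coin sketch with message length $O(s\log n)$ from which the referee can
compute a function $\est$ such that, with probability $1-O(1/n)$,
\[
 \bigl|\est(A)-|\partial A|\bigr|\le\eta|\partial A|+\Delta
 \qquad\text{for all }A\subseteq[n].
\]
Here $\Delta=\Theta\bigl(\frac{n\log^3n}{\eta^2s}\bigr)$ depends only on $n$, $s$,
and $\eta$.
\end{lemma}
\begin{proof}
Each node $v$ selects each incident edge independently with probability
$\min\{1,s/d(v)\}$. It sends $d(v)$ and the selected edges, or a failure symbol
if it selected more than $2s$ edges. By a Chernoff bound, some node fails with
probability at most $n\exp(-s/3)\le1/n$.

Call an edge \emph{sampled} if at least one endpoint selected it. Distinct edges
are sampled independently. An edge $e$ is sampled with a probability
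$p_e\ge\min\{1,s/\mu(e)\}\ge s/n$, which the referee can compute from the
degrees. Let $\est(A)$ be the sum of $1/p_e$ over the sampled edges of
$\partial A$.

Apply Lemma~\ref{lem:decomp} with $\gamma=C_0\log^2n/(\eta^2s)$. In $G'$ we have
$\lambda_e\ge\gamma\mu(e)$, so the probabilities $p_e$ satisfy the hypothesis of
Theorem~\ref{thm:fhhp}. Thus, with probability $1-O(1/n)$, the edges of $G'$
contribute $(1\pm\eta)|\partial A\setminus R|$ to $\est(A)$ for every $A$.

The sum of $1/p_e$ over all sampled edges of $R$ is a sum of independent
variables in $[0,n/s]$ with mean $|R|$. Set
$\Delta=96\gamma n\log n+(n/s)\log n$. Since $\Delta\ge6|R|$, a Chernoff bound
shows that this sum exceeds $\Delta$ with probability at most
$2^{-\Delta s/n}\le1/n$. Otherwise, for every $A$, the contributions of $R$ to
$\est(A)$ and to $|\partial A|$ both lie in $[0,\Delta]$, and so they differ by
at most $\Delta$.
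\end{proof}

\section{Completing the Proofs of Theorems~\ref{thm:conn} and~\ref{thm:cuts}}
\label{sec:complete}

The guarantee on $\Phi$ holds for all sets at once. The referee may therefore
evaluate $\Phi$ on sets that depend on the samples.

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $\Lambda=\log(n/\delta)$ and $s=\lceil(n\Lambda)^{1/3}\log n\rceil$. Let $m$
be the bound in Lemma~\ref{lem:tail}, so that
\[
 m=O\Bigl(\frac{n\Lambda\log n}{s}\Bigr)=O\bigl((n\Lambda)^{2/3}\bigr).
\]
Each node sends its $s$ samples, together with the sketch of
Theorem~\ref{thm:det} for this $m$ and $\epsilon=\frac12$. The message length is
$O(s\log n+\sqrt m\log^2n)=O((n\Lambda)^{1/3}\log^2n)$.

The referee calls a set $A$ \emph{closed} if no sampled edge leaves $A$ and
$\Phi(A)=0$. It puts two nodes in the same part exactly when no closed set
separates them.

If $\partial A=\emptyset$, then $A$ is closed, whatever the samples are. In
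particular, a disconnected graph is never declared connected. Conversely, suppose
that the event of Lemma~\ref{lem:tail} occurs, and let $A$ be closed. Then $A$ is
a union of components of $H$, so $|\partial A|\le m$. Theorem~\ref{thm:det} gives
$|\partial A|\le2\Phi(A)=0$. Hence, with probability at least $1-\delta$, the
closed sets are exactly the unions of components of $G$, and the output is
correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Let $\eta=\epsilon/8$ and $s=\lceil\eta^{-10/3}n^{1/3}\log^{5/3}n\rceil$. If
$s>n$, the nodes can afford to send their whole neighborhoods. Otherwise, each
node sends the sketch of Lemma~\ref{lem:additive} and its $(b,\eta)$-count
sketch, where $b=\lceil2\sqrt\Delta/\eta^2\rceil$. By \eqref{eq:length}, the
message length is
\[
 O\bigl(s\log n+\eta^{-5}\sqrt{n/s}\,\log^{7/2}n\bigr)
 =O\bigl(\epsilon^{-10/3}n^{1/3}\log^{8/3}n\bigr).
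\]
The referee outputs
\[
 c(A)=\begin{cases}\est(A)&\text{if }\est(A)>3\Delta/\eta,\\
 \Phi(A)&\text{otherwise.}\end{cases}
\]

Suppose that the event of Lemma~\ref{lem:additive} occurs, and let
$x=|\partial A|$. In the first case, $(1+\eta)x+\Delta>3\Delta/\eta$. This implies
$\Delta\le\eta x$, and so $|c(A)-x|\le2\eta x$. In the second case,
\[
 x\le\frac{3\Delta/\eta+\Delta}{1-\eta}\le\frac{4\Delta}{\eta}\le\eta^3b^2,
\]
and Lemma~\ref{lem:main} gives $|c(A)-x|\le7\eta x$. In both cases the error is
at most $\epsilon x$.
\end{proof}

\section{Extension to $k$-Edge Connectivity}\label{sec:kedge}

Deciding $k$-edge connectivity requires exact cut sizes. We show that the count
sketch can check a short proposed list of cut edges, even when the true cut is
quadratically larger than the list.

Let $F$ be a set of node pairs, each with exactly one endpoint in $A$. Define
$z_A^F$ and $M_A^F$ in the same way as $z_A$ and $M_A$, but for the graph with
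edge set $F$. Note that $F=\partial A$ gives $M_A^F=M_A$.

\begin{lemma}\label{lem:exact}
If $|\partial A|\le b^2/4$, $|F|\le b/8$, and $M_A^F=M_A$, then $F=\partial A$.
\end{lemma}
\begin{proof}
Suppose that $F\ne\partial A$. Then $z=z_A-z_A^F$ is a nonzero antisymmetric
matrix. Let $X$ index its nonzero rows, and hence also its nonzero columns. For a
bucket $U$, define the vector $\bar y^U$ by $\bar y^U_v=\sum_{u\in U}z(u,v)$.
Since $M_A^F=M_A$, we have $\bar y^U(W)=0$ for all buckets $U$ and $W$. We will
find a bucket $U$ for which $\bar y^U$ is nonzero and has at most $b$ nonzero
entries. This contradicts Lemma~\ref{lem:rip}.

If $|X|\le b$, apply Lemma~\ref{lem:rip} to a nonzero column $v$ of $z$. It
yields a bucket $U$ with $\bar y^U_v\ne0$, and the support of $\bar y^U$ lies in
$X$.

If $|X|>b$, then $X$ meets at least $\frac78\ell b$ buckets. At most
$2\ell|F|\le\ell b/4$ buckets contain an endpoint of a pair in $F$. Hence at
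least $\ell b/2$ buckets meet $X$ and contain no such endpoint. By
\eqref{eq:totalload}, one of them, say $U$, has
$\load(U)\le4|\partial A|/b\le b$. The matrices $z$ and $z_A$ agree on the rows
in $U$, and at least one of these rows is nonzero. Thus $\bar y^U=y^U$ and
$\load(U)>0$. By Lemma~\ref{lem:nocancel}, $\bar y^U$ is nonzero and has at most
$b$ nonzero entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kedge}(A)]
Let $\eta=\frac18$ and $s=\lceil n^{1/3}\log^{5/3}n\rceil$. Each node sends the
sketch of Lemma~\ref{lem:additive} and its $(b,\eta)$-count sketch, where
$b=8k+\lceil4\sqrt\Delta\rceil$. Since $\sqrt\Delta=O(n^{1/3}\log^{2/3}n)$, the
message length is as claimed.

The referee answers that $G$ is not $k$-edge connected exactly when there are a
set $\emptyset\ne A\ne[n]$ and a set $F$ of fewer than $k$ pairs crossing $A$
such that
\[
 \est(A)\le2k+\Delta\qquad\text{and}\qquad M_A^F=M_A.
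\]
Suppose that the event of Lemma~\ref{lem:additive} occurs. If a nontrivial cut
$\partial A$ has fewer than $k$ edges, then $A$ and $F=\partial A$ pass both
tests. Conversely, suppose that $A$ and $F$ pass both tests. The first test gives
$|\partial A|\le\frac87(2k+2\Delta)\le b^2/4$. By Lemma~\ref{lem:exact}, the
second test then gives $\partial A=F$, so $|\partial A|<k$.
\end{proof}

For the lower bound, we show that two messages per node suffice to answer every
adjacency query about a graph on about $k$ nodes.

\begin{proof}[Proof of Theorem~\ref{thm:kedge}(B)]
Consider an algorithm with $B$-bit messages. Since $B\ge1$, we may assume that
$k$ is large. Let $t=\lfloor k/2\rfloor$. Partition $[n]$ into sets
$V_1,V_2,K_0,K_1$ with $|V_1|=|V_2|=t$ and $|K_0|,|K_1|\ge k+1$. Let
$X\in\{0,1\}^{V_1\times V_2}$ be a uniformly random bipartite graph, and write
$d_X$ for its degrees. For $u\in V_1$ and $v\in V_2$, the graph $G_{X,u,v}$
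consists of:
\begin{itemize}
\item the edges of $X$, a clique on $K_0$, and a clique on $K_1$;
\item all edges between $\{u,v\}$ and $K_0$;
\item all edges between $(V_1\cup V_2)\setminus\{u,v\}$ and $K_1$;
\item the first $k+1-d_X(u)-d_X(v)$ edges of a fixed matching of size $k+1$
between $K_0$ and $K_1$.
\end{itemize}
The last item is well defined because $d_X(u)+d_X(v)\le2t\le k$.

Let $A=K_0\cup\{u,v\}$. Exactly $d_X(u)+d_X(v)-2X_{uv}$ edges of $X$ leave $A$,
so
\[
 |\partial A|=k+1-2X_{uv}.
\]
Every other nontrivial cut splits $A$ or its complement. It therefore either
splits one of the two cliques, or separates a clique from a node adjacent to all
of that clique. In either case it has at least $k$ edges. Thus $G_{X,u,v}$ is
$k$-edge connected if and only if $X_{uv}=0$.

By averaging, fix the random bits so that the algorithm errs with probability at
most $\frac13$ over uniform $X$, $u$, and $v$. Let $Z=Z(X)$ record, for each
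$a\in V_1\cup V_2$, the degree $d_X(a)$ and the two messages that $a$ sends on
the neighborhoods $N_X(a)\cup K_0$ and $N_X(a)\cup K_1$. Given $Z$, $u$, and $v$,
we know the messages of all nodes of $V_1\cup V_2$ in $G_{X,u,v}$. We also know
the neighborhoods of all nodes of $K_0\cup K_1$, and hence their messages.
Running the referee therefore predicts $X_{uv}$ from $Z$, with average error at
most $\frac13$.

Let $h_2$ be the binary entropy function. Subadditivity of entropy, Fano's
inequality, and the concavity of $h_2$ give $H(X\mid Z)\le t^2h_2(\frac13)$.
Consequently,
\[
 2t\bigl(2B+\log(t+1)\bigr)\ge H(Z)\ge t^2\bigl(1-h_2(\tfrac13)\bigr)\ge0.08\,t^2,
\]
and $B\ge0.02\,t-\frac12\log(t+1)=\Omega(k)$.
\end{proof}

\section{Limits of Sampling and Counting}\label{sec:limits}

A different choice of buckets, or a cleverer referee, cannot lower the exponent
$\frac13$ in Theorem~\ref{thm:conn}.

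\begin{lemma}
Let $q,s\ge1$. Suppose that each node sends $s$ independent uniformly random
neighbors and its number of neighbors in each of $q$ fixed sets, the same sets
for all nodes. If connectivity can be decided from these messages with error at
most $\frac13$, then $q^2s=\Omega(n/\log^2n)$. In particular,
$q+s=\tilde\Omega(n^{1/3})$.
\end{lemma}
\begin{proof}
Let $r=\lceil(q+1)\log(n+1)\rceil+1$. We may assume that $r\le n/8$, since
otherwise the claim is immediate. Any set of $r$ nodes has two distinct subsets
of equal size whose $q$ counts agree. Removing their intersection makes them
disjoint and leaves them nonempty. Find such pairs $S_0,S_1$ and $T_0,T_1$ in two
disjoint sets of $r$ nodes.

Divide all remaining nodes into cliques $K_0$ and $K_1$ of size at least $n/4$,
and join $S_i\cup T_i$ completely to $K_i$ for $i\in\{0,1\}$. Adding all edges
between $S_i$ and $T_i$ gives a disconnected graph. Adding all edges between
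$S_i$ and $T_{1-i}$ instead gives a connected graph.

Every node has the same degree and the same counts in the two graphs. At most
$2r$ nodes have different neighborhoods. Each of them has degree at least $n/4$
and has at most $r$ neighbors replaced. The two distributions of messages are
therefore within total variation distance $2r\cdot s\cdot4r/n$. This distance
must be at least $\frac13$, which proves the claim.
\end{proof}

\section{AI Disclosure}

This paper, including its proofs, was produced by an AI system.

\appendix
\section{Proof of Lemma~\ref{lem:exist}}\label{app:exist}

Let $\ell=\lceil2\log n/\eta\rceil$. Choose $\ell$ independent uniformly random
maps from $[n]$ to a set of size $\lceil6b/\eta\rceil$, and take their fibers as
the buckets. There are $O(b\eta^{-2}\log n)$ buckets, and each node lies in
exactly $\ell$ of them.

Fix a nonempty set $S$ of at most $b$ nodes, and expose the $T=\ell|S|$ values of
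the maps on $S$ one at a time. Whatever happened earlier, a value repeats an
earlier value of the same map with probability at most $\eta/6$. If $S$ meets
fewer than $(1-\eta)T$ buckets, then there are at least $j=\lceil\eta T\rceil$
repeats. This has probability at most
\[
 \binom Tj\Bigl(\frac\eta6\Bigr)^j\le\Bigl(\frac{3T\eta}{6j}\Bigr)^j
 \le2^{-j}\le n^{-2|S|}.
\]
The sum of these bounds over all nonempty $S$ is at most $(1+n^{-2})^n-1<1$.
Hence some choice of the maps gives a $(b,\eta)$-family.\qed

\end{document}
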